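\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{rema}{Remark}
\newtheorem{asu}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Keep}{Keep}

\title{Jante's law process when most points are replaced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Out of $N$ points in $\R^d$ keep the $N-K$ of smallest energy, replace the others by $K$ independent samples from a distribution $\zeta$, and repeat. Convergence of the kept points has so far been studied for $2K<N$, since otherwise the newcomers can displace all the old points at once. We treat the range $2K\ge N$ and show that it contains a phase transition. For every bounded density, with no continuity or positivity assumption, the kept points a.s.\ converge if $N-K\ge3$, and a.s.\ accumulate at every point of the support if $N-K=2$. In the first case a density in $L^{N-K}$ suffices. For densities bounded below on a convex body we find the exact integrability threshold, which is $(N-K)/(N-K-1)$. The main tool is a comparison, in total variation, between the process driven by a measurable density and the process driven by Lebesgue measure.
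\end{abstract}

\section{Introduction and auxiliary results}

We consider Jante's law process, which Kennerberg and Volkov~\cite{KV} introduced as an extension of the ``Keynesian beauty contest'' of Grinfeld, Volkov and Wade~\cite{GVW}. There are $N$ points in $\R^d$. At each step the $N-K$ most tightly packed points, called the core, survive, and the other $K$ are replaced by independent samples from a distribution~$\zeta$. The basic question is whether the core settles at a point. By~\cite{GVW} it does when $K=1$ and $\zeta$ is uniform on a cube. By~\cite{KV}, if $2K<N$ and $\zeta$ satisfies a local doubling condition, then the core converges or goes to infinity. Crane and Volkov~\cite{CV} proved that the limit is absolutely continuous when $K=1$ and $\zeta$ is uniform on a convex body. Two variants of the case $K=1$ are studied in~\cite{KV2,KV3}.

In these convergence theorems consecutive cores always have a point in common. When $2K\ge N$ this fails, and the core can jump across the whole support however small it has become. In~\cite{KV} this range is excluded from the convergence results, with an example in which the core jumps forever between two atoms. The purpose of the present paper is to determine what happens in this range. For every bounded density we obtain the following answer:
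\begin{center}
\emph{if $2K\ge N$, then the core converges a.s.\ for $N-K\ge3$,\\ and a.s.\ fails to converge for $N-K=2$.}
\end{center}

The threshold has a simple explanation. If the core has size $s$, then one new point should join it with probability of order $s^d$, while $N-K$ new points form a tighter group with probability of order $s^{d(N-K-1)}$. The difficulty is in the first estimate. The core chooses its own location, so a rough density might steer it to places where $\zeta$ is much thinner than Lebesgue measure, and keep it there until it is displaced. Most of our work goes into showing that a small, freshly formed core is unlikely to be steered in this way.

Our notation is close to that of~\cite{KV}. Let $1\le K\le N-2$ and put $M=N-K$. For a configuration $X=(x_1,\dots,x_n)$ define its barycentre and its \emph{spread} by
$$
\mu(X)=\frac1n\sum_{i=1}^n x_i,\qquad s(X)=\Big(\sum_{i=1}^n|x_i-\mu(X)|^2\Big)^{1/2}.
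$$
Thus $s(X)^2$ is the energy used in~\cite{KV}. Every point of $X$ is within $s(X)$ of $\mu(X)$, the diameter of $X$ is at most $\sqrt2\,s(X)$, and $s$ is $1$-Lipschitz on $\R^{dn}$. We write $B_r(x)$ for an open ball, $|A|$ for Lebesgue measure, and $\zeta(A)$ for $\P(\zeta\in A)$. The total variation distance is $\Vert P-P'\Vert=\sup_A|P(A)-P'(A)|$. The constants $c,C>0$ may change from line to line and depend only on $d$, $N$, $K$ and $\zeta$.

The process starts from $N$ distinct points of $\supp\zeta$, and $\XX'(0)$ consists of the $M$ of them with the least spread. At step $t=0,1,\dots$ a \emph{batch} of $K$ independent samples from $\zeta$ is added to $\XX'(t)$. The next core $\XX'(t+1)$ consists of the $M$ points of least spread among these $N$, with ties broken uniformly at random. Let $\mu'(t)=\mu(\XX'(t))$ and $s(t)=s(\XX'(t))$, and let $\F_t$ be the history before the batch of step $t$ is drawn. Clearly $s(t)$ is non-increasing. We write $\XX'(t)\to\xi$ if all points of the core tend to $\xi$, and $\XX'(t)\to\infty$ if $\dist(\XX'(t),0)\to\infty$.

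The following facts are essentially contained in Lemmas 1, 4 and 5 of~\cite{KV}.

\begin{lemma}\label{geom}
Let $X$ have $M$ points and spread $s>0$, and put $\theta=1-1/(4M^2)$.
\begin{itemize}
\item[(a)] If $Y$ shares a point with $X$, then $|\mu(Y)-\mu(X)|\le s+s(Y)$. If also $s(Y)\le s$, then $Y\subset B_{3s}(\mu(X))$.
\item[(b)] There is $y\in X$ such that, for every $z\in B_{s/(4M^2)}(y)$, exchanging a suitable point of $X$ for $z$ gives a configuration of spread at most $\theta s$.
\item[(c)] Among $M+1$ points, the $M$ of least spread are obtained by deleting a point farthest from their barycentre.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from the triangle inequality, as $1+\sqrt2<3$. For (b), assume $\mu(X)=0$ and let $x\in X$ have the largest norm, so that $|x|^2\ge s^2/M$. Some $y\in X$ satisfies $x\cdot y\le0$. Replacing $x$ by a second copy of $y$ gives squared spread
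$$
s^2-|x|^2+|y|^2-|y-x|^2/M\le(1-M^{-2})s^2 .
$$
The spread is then at most $(1-1/(2M^2))s$, and moving the copy to $z$ adds at most $s/(4M^2)$. Part (c) follows from $s(Z\setminus\{w\})^2=s(Z)^2-\frac{M+1}M|w-\mu(Z)|^2$.
\end{proof}

The next assumption is in force throughout the paper.

\begin{asu}\label{majority}
$2K\ge N$, that is, $K\ge M$.
\end{asu}

\begin{defin}
Step $t$ is a \emph{challenge} if its batch contains $M$ points of spread at most $s(t)$.
\end{defin}

If step $t$ is not a challenge, then $\XX'(t)$ and $\XX'(t+1)$ share a point. For independent samples $\zeta_1,\dots,\zeta_M$ let
$$
J(r)=\P\big(s(\zeta_1,\dots,\zeta_M)\le r\big).
$$
The conditional probability of a challenge at step $t$ lies between $J(s(t))$ and $\binom KM J(s(t))$. By L\'evy's conditional Borel--Cantelli lemma, up to a null set,
\begin{equation}\label{BC}
\{\text{there are finitely many challenges}\}=\Big\{\sum_t J(s(t))<\infty\Big\}.
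\end{equation}
Also, by Lemma~\ref{geom}(a), if $s(t)>0$ then
\begin{equation}\label{change}
\P\big(\XX'(t+1)\ne\XX'(t)\mid\F_t\big)\le K\zeta\big(B_{3s(t)}(\mu'(t))\big)+CJ(s(t)).
\end{equation}

\begin{lemma}\label{shrink}
For any $\zeta$ and $0<r\le1$ we have $J(r)\ge cr^{d(M-1)}$ and $\P(s(t)>r)\le e^{-tJ(r)}$. In particular $s(t)\to0$ a.s.
\end{lemma}
\begin{proof}
Cover a fixed ball of $\zeta$-measure at least $1/2$ by $n\le Cr^{-d}$ disjoint cubes $Q$ of diameter $r/\sqrt M$. Any $M$ points in one cube have spread at most $r$, so Jensen's inequality gives $J(r)\ge\sum_Q\zeta(Q)^M\ge 2^{-M}n^{1-M}$. If $s(t)>r$, then the first $M$ points of each of the first $t$ batches have spread greater than $r$.
\end{proof}

If $\zeta$ has a density, then a.s.\ $s(t)>0$ for all $t$, and so the core changes infinitely often.

The paper proceeds as follows. In Section~\ref{drift} we show, for arbitrary $\zeta$, that the core converges once the challenges stop (Theorem~\ref{t1}). In Section~\ref{core} we prove our main result, that they do stop when $M\ge3$ and the density is in $L^M$ (Theorem~\ref{t2}). Section~\ref{two} treats the case $M=2$ (Theorem~\ref{t3}), and ends with the integrability threshold and with examples of oscillation and of escape to infinity (Theorems~\ref{t4} and~\ref{t5}).

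\section{Drifting}\label{drift}

Even without challenges, the core could in principle travel an infinite distance by small moves. The next theorem rules this out.

\begin{thm}\label{t1}
Let $\zeta$ be any distribution on $\R^d$. Almost surely on the event that there are finitely many challenges, $\XX'(t)\to\xi$ for some $\xi\in\R^d$. Moreover, for each $\eps\in(0,1)$ we have $|\mu'(t)-\xi|\le s(t)^{1-\eps}$ for all large $t$.
\end{thm}
\begin{proof}
A core of spread $0$ cannot move without a challenge, so we need only consider paths on which $s(t)>0$ for all $t$. Let $r_k=\theta^k$, and say that step $t$ belongs to \emph{stage} $k$ if $r_{k+1}<s(t)\le r_k$. Put
$$
m_k(x)=\zeta\big(B_{\delta r_k}(x)\big),\qquad \delta=\theta/(4M^2).
$$
A ball of radius $R\ge r_k$ can be covered by $C(R/r_k)^d$ sets of diameter less than $\delta r_k$. If such a set contains $x$, its $\zeta$-measure is at most $m_k(x)$. Hence
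\begin{equation}\label{cover}
\zeta\{x\in B_R(y):\ m_k(x)\le\eta\}\le C(R/r_k)^d\,\eta\qquad(y\in\R^d,\ \eta\ge0).
\end{equation}

During stage $k$ let $m_*(t)=\min_{x\in\XX'(t)}m_k(x)$. Call step $t$ \emph{light} if its batch contains a point $z\in B_{3r_k}(\mu'(t))$ with $m_k(z)\le2m_*(t)$. Put $t_k=r_k^{-dM}$ and $b=dM(d+1)+d+1$. We claim that a.s.\ the following hold for all large $k$:
\begin{itemize}
\item[(i)] all steps of stage $k$ take place before time $t_k$;
\item[(ii)] no sample $z\in B_{t_k}(0)$ drawn before time $t_k$ has $m_k(z)\le r_k^b$;
\item[(iii)] stage $k$ contains at most $k$ light steps.
\end{itemize}
By Lemma~\ref{shrink}, (i) fails with probability at most $C\exp(-cr_k^{-d})$. By~\eqref{cover}, (ii) fails with probability at most $Ct_k(t_k/r_k)^dr_k^b=Cr_k$. For (iii), a step of stage $k$ is light with conditional probability at most $Cm_*(t)$, by~\eqref{cover}. By Lemma~\ref{geom}(b), it is the last step of the stage with conditional probability at least $m_*(t)$. So each successive step which is light or last has conditional probability at least $1/(1+C)$ of being last. Thus (iii) fails with probability at most $(C/(1+C))^k$. The claim follows from the Borel--Cantelli lemma.

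Now suppose that there are finitely many challenges. After the last one we have $|\mu'(t+1)-\mu'(t)|\le2s(t)$, which tends to $0$. Hence $|\mu'(t)|=o(t)$. By (i) and (ii), for large $k$ every sample which belongs to the core during stage $k$ has $m_k>r_k^b$.

Take $k$ large, so that stage $k$ contains no challenge, and consider a maximal run of consecutive steps of this stage none of which is light. By Lemma~\ref{geom}(a), a point $z$ entering the core at a step $t$ of the run has $m_k(z)>2m_*(t)$. In particular $m_*$ does not decrease along the run.

Cut the run into blocks, ending a block as soon as all the points present at its beginning have left the core. Each completed block at least doubles $m_*$. After the first completed block the core consists of samples, so $r_k^b<m_*\le1$. The run therefore has at most $Ck$ blocks. Within a block, every core but the last shares a point with the first, and the last shares a point with its predecessor. So $\mu'$ stays within $4r_k$ of its position at the beginning of the block.

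By (iii) there are at most $k+1$ runs, and each light step moves $\mu'$ by at most $2r_k$. Hence $\mu'$ moves by at most $Ck^2r_k$ over any part of stage $k$. Since $\sum_{j\ge k}j^2r_j\le Ck^2r_k$, both assertions follow.
\end{proof}

\section{Convergence of the core}\label{core}

\begin{asu}\label{LM}
The distribution $\zeta$ has a density $\rho\in L^M(\R^d)$.
\end{asu}

Every bounded density satisfies this assumption. Note that it implies $\rho\in L^2$. Let $\nu$ be the probability measure with density $\psi=\rho^M/\int\rho^M$; it has the same null sets as $\zeta$.

Let $\pi_r$ be the law of $M$ independent samples conditioned to have spread at most $r$. Let $\tilde\pi_r$ be the law of $(u+ry_1,\dots,u+ry_M)$, where $u$ has law $\nu$ and $y$ is independent of $u$ and uniform on
$$
\mathcal Y=\Big\{y\in(\R^d)^M:\ \sum_i y_i=0,\ \sum_i|y_i|^2\le1\Big\}.
$$

\begin{lemma}\label{landing}
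Under Assumption~\ref{LM} the following hold.
\begin{itemize}
\item[(a)] $J(r)\le Cr^{d(M-1)}$, and $\Vert\pi_r-\tilde\pi_r\Vert\to0$ as $r\to0$.
\item[(b)] Given $\F_t$ and given that step $t$ is a challenge, the law of $\XX'(t+1)$ is within $\eps(s(t))$ of $\pi_{s(t)}$ in total variation. Here $\eps(\cdot)$ is a deterministic non-decreasing function with $\eps(0+)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
In the variables $x_i=u+ry_i$, the joint law of $M$ samples on $\{s\le r\}$ is
$$
c\,r^{d(M-1)}\prod_i\rho(u+ry_i)\,du\,dy,\qquad y\in\mathcal Y .
$$
By H\"older's inequality and continuity of translations in $L^M$, the product has integral in $u$ at most $\int\rho^M$, and it tends to $\rho(u)^M$ in $L^1(du)$ uniformly in $y$. This proves (a).

For (b), write $s=s(t)$. For a set $I$ of $M$ indices, let $\zeta_I$ be the corresponding part of the batch, and let $A_I=\{s(\zeta_I)\le s\}$. Let $A_I'$ be the part of $A_I$ on which
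\begin{itemize}
\item no point of the batch lies in $B_{3s}(\mu'(t))$;
\item no point with index outside $I$ lies in $B_{3s}(\mu(\zeta_I))$;
\item no $M$ points with indices outside $I$ have spread at most $s$.
\end{itemize}
On $A_I'$, the only configurations of spread at most $s$ available at step $t$ are $\XX'(t)$ and $\zeta_I$. Hence the events $A_I'$ are disjoint, and a.s.\ $\XX'(t+1)=\zeta_I$ on $A_I'$. Furthermore,
$$
\P(A_I\setminus A_I'\mid A_I,\F_t)\le\Vert\pi_s-\tilde\pi_s\Vert+\sup_x\nu(B_{4s}(x))+2K\sup_x\zeta(B_{3s}(x))+CJ(s),
$$
which is at most $\eps(s)$ for a suitable $\eps(\cdot)$. So for each measurable set $E$ of configurations, the probability of a challenge with $\XX'(t+1)\in E$ is at least $\binom KMJ(s)\,(\pi_s(E)-\eps(s))$. The probability of a challenge is at most $\binom KMJ(s)$, and (b) follows.
\end{proof}

\begin{thm}\label{t2}
Suppose that $N-K\ge3$ and Assumption~\ref{LM} holds. Then a.s.\ there are finitely many challenges, and $\XX'(t)\to\xi$ for some $\xi\in\R^d$. Moreover:
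\begin{itemize}
\item[(a)] conditionally on a challenge at some step with $s(t)\le r$, the law of $\xi$ tends to $\nu$ in total variation as $r\to0$;
\item[(b)] $\P(\xi\in A)>0$ for every Borel set $A$ with $\zeta(A)>0$.
\end{itemize}
\end{thm}

The theorem is a consequence of the following statement.

\begin{prop}\label{main}
Under the assumptions of Theorem~\ref{t2}, start the core from the law $\pi_r$. As $r\to0$, with probability tending to $1$ there is no challenge at all and the core converges. The law of the limit tends to $\nu$ in total variation.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\tau_r$ be the first challenge with $s(t)\le r$. Since $0<s(t)\to0$ and $J>0$ on $(0,\infty)$, we have $\P(\tau_r<\infty)>0$. Apply Lemma~\ref{landing}(b) at step $\tau_r$, and then the Markov property and Proposition~\ref{main}. We find that, given $\tau_r<\infty$, the probability of a further challenge tends to $0$ as $r\to0$.

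If there are infinitely many challenges, then for every $r$ we have $\tau_r<\infty$ and there is a further challenge. So this event has probability $0$, and the core converges by Theorem~\ref{t1}. The same application of Proposition~\ref{main} gives (a). Finally, $\P(\xi\in A)\ge\P(\tau_r<\infty)(\nu(A)-o(1))$, which gives (b).
\end{proof}

\begin{rema}\rm
To prove Proposition~\ref{main} we compare the process with one driven by Lebesgue measure. Comparing the exact positions of the points will not do, because each new point then sees the oscillation of $\rho$ at all finer scales. Instead we reveal the binary digits of a point only when they are needed to run the process. Each scale is then examined a bounded number of times on average, and the total cost is a square function of $\rho$. A flat, translation invariant version of the process also appears in~\cite{CV}. Combining a query algorithm with an information bound is a known device in percolation (see~\cite{DM}), and the role of the square function parallels that in~\cite{FKP}.
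\end{rema}

\begin{proof}[Proof of Proposition~\ref{main}]
A cube of \emph{level} $\ell$ is a half-open dyadic cube of side $2^{-\ell}$. Let $\rho_\ell$ be the function which equals, on each such cube, the mean of $\rho$ over it. For a configuration $Z$ of $M+1$ points, let $T(Z)$ be the result of deleting the point farthest from $\mu(Z)$. Let
$$
\gamma(Z)=\min_{i\ne j}\big|\,|z_i-\mu(Z)|-|z_j-\mu(Z)|\,\big| .
$$
Any two points of $Z$ are at least $\gamma(Z)$ apart. Put $A=6\sqrt{dM}$ and $C_0=27\sqrt d$.

\medskip\noindent\emph{Trials.}
We define cores $X_0,X_1,\dots$ by adding one point at a time. The core $X_0$ consists of $M$ distinct points and is known exactly. All other points are known only through the answers to certain questions.

At the start of trial $n\ge1$, write $X=X_{n-1}$ and $s=s(X)$. We have an approximation $\hat X$ of $X$, determined by $X_0$ and the previous answers, in which each point has error at most $s/(4\sqrt M)$. For $n=1$ we take $\hat X=X_0$. The trial runs as follows.
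\begin{enumerate}
\item Define $k_n$ by $2^{-k_n-1}<5s(\hat X)\le2^{-k_n}$. The \emph{window} $W_n$ is the union of the cube of level $k_n$ containing $\mu(\hat X)$ and its $3^d-1$ neighbours.
\item A point $z_n\in W_n$ is drawn, and we ask which of the $3^d$ cubes contains it. Put $Z_n=X\cup\{z_n\}$.
\item For $\ell=k_n,k_n+1,\dots$ do the following. Replace each point of $Z_n$ by the centre of its cube of level $\ell$, obtaining $\hat Z$. If $\gamma(\hat Z)\ge A2^{-\ell}$, stop. Otherwise, for each point of $Z_n$ whose cube of level $\ell+1$ is not yet known, ask which of the $2^d$ children of its cube of level $\ell$ contains it. We say that such a question \emph{splits} that cube of level $\ell$.
\item Put $X_n=T(Z_n)$, and approximate it by the corresponding points of the final $\hat Z$.
\end{enumerate}
Since $|s(\hat X)-s|\le s/4$ and $|\mu(\hat X)-\mu(X)|\le s/4$, we have
\begin{equation}\label{window}
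3s\le2^{-k_n}\le13s,\qquad B_{3s}(\mu(X))\subset W_n\subset B_{C_0s}(\mu(X)).
\end{equation}

We check that the procedure is consistent. Rounding at level $\ell$ moves each point by at most $\frac12\sqrt d\,2^{-\ell}$. It therefore changes each difference in the definition of $\gamma$ by at most $2\sqrt d\,2^{-\ell}$. So the loop stops whenever $\gamma(Z_n)>0$. If it stops at level $\ell$, then $\hat Z$ identifies the point to be deleted, and
$$
s(X_n)\ge\gamma(Z_n)/\sqrt2\ge2\sqrt{2dM}\,2^{-\ell}.
$$
The new approximation thus has the required accuracy. Also $\ell\ge k_{n+1}$, so the points of $X_n$ are already known at the level of the next window.

Call a level $\ell$ \emph{active} for the pair $(X,z)$ if
$$
2^{-\ell}\le13\,s(X)\quad\text{and}\quad\gamma(X\cup\{z\})\le2A\,2^{-\ell}.
$$
This notion is invariant under simultaneous translation of $X$ and $z$. In trial $n$ the level $k_n$ is active, because $Z_n\subset W_n$. So is every level at which the loop does not stop.

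\medskip\noindent\emph{Two laws for the answers.}
Under $\P^0$, the point $z_n$ is uniform on $W_n$ given the past. Under $\P^\zeta$, it has law $\zeta(\cdot\mid W_n)$, or is uniform if $\zeta(W_n)=0$. In both cases $\gamma(Z_n)>0$ a.s.

Every question is determined by $X_0$ and the previous answers, and concerns a single point. By induction, given the answers so far, the points drawn so far are independent, and each has the relevant measure conditioned on its smallest known cube. Consequently the $i$-th answer has the uniform conditional law $p_i$ under $\P^0$. Under $\P^\zeta$ its conditional law $q_i$ is proportional to the $\zeta$-measures of the possible cubes, and is uniform if these all vanish. Put
$$
h_i=1-\sum_a\sqrt{p_i(a)q_i(a)},\qquad H=\sum_ih_i .
$$
The next lemma is a simple case of the Hellinger process bounds in~\cite{KLS}.

\begin{lemma}\label{hell}
For fixed $X_0$ and $\delta\in(0,1)$, the two laws of the sequence of answers are at total variation distance at most $\sqrt{2\delta}+\P^0(H>\delta)$.
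\end{lemma}
\begin{proof}
Each $h_i$ is determined by the first $i-1$ answers. Let $\P'$ use $q_i$ as long as $h_1+\dots+h_i\le\delta$, and $p_i$ afterwards. Put $h_i'=h_i\1\{h_1+\dots+h_i\le\delta\}$. Let $L_n$ be the density of $\P'$ with respect to $\P^0$ on the first $n$ answers.

Then $\sqrt{L_n}/\prod_{i\le n}(1-h_i')$ is a $\P^0$-martingale of mean $1$, and the product is at least $1-\delta$. Hence $\E^0\sqrt{L_n}\ge1-\delta$. By the Cauchy--Schwarz inequality,
$$
\tfrac12\E^0|L_n-1|\le\big(1-(\E^0\sqrt{L_n})^2\big)^{1/2}\le\sqrt{2\delta}
$$
for every $n$, so $\Vert\P'-\P^0\Vert\le\sqrt{2\delta}$. The laws $\P'$ and $\P^\zeta$ agree on $\{H\le\delta\}$. Thus every event $E$ satisfies $\P^\zeta(E)\ge\P'(E,\,H\le\delta)\ge\P^0(E)-\P^0(H>\delta)-\sqrt{2\delta}$.
\end{proof}

\noindent\emph{Estimates for the flat process.}
From now on, under $\P^0$ we take $X_0=u+ry$ with law $\tilde\pi_r$. For $\Lambda>0$ let $\Omega_\Lambda=\{\psi(u)\le\Lambda\}$. Say that a dyadic cube $Q$ is \emph{touched} if $Q$, or one of its dyadic subcubes, is one of the $3^d$ cubes of some window or is split by some question.

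\begin{lemma}\label{flat}
The following hold under $\P^0$, with constants not depending on $r$, $\ell$ or $\Lambda$.
\begin{itemize}
\item[(a)] We have $\E^0\sum_n2^{-k_nd/2}\le Cr^{d/2}$. All windows lie within distance $R$ of $u$, where $\E^0R\le Cr$. The windows shrink to a point $\xi$, and $\xi-u$ is independent of $u$.
\item[(b)] For each level $\ell$ and each measurable $f\ge0$,
$$
\E^0\Big[\1_{\Omega_\Lambda}\sum_n\1\{\ell\text{ is active for }(X_{n-1},z_n)\}\sum_{x\in Z_n}f(x)\Big]\le C\Lambda\int f .
$$
\item[(c)] For each dyadic cube $Q$ we have $\P^0(\Omega_\Lambda,\ Q\text{ is touched})\le C\Lambda|Q|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Keep(X)$ be the set of $z$ such that $z$ is not the point deleted from $X\cup\{z\}$. By Lemma~\ref{geom}, this set lies in $B_{3s(X)}(\mu(X))$ and contains a ball of radius $s(X)/(4M^2)$. Let $Y_0,Y_1,\dots$ be the successive distinct cores, and let $s_j=s(Y_j)$.

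Each window contains the set $\Keep$ of the current core. So $Y_{j+1}=T(Y_j\cup\{w_j\})$, where $w_j$ is uniform on $\Keep(Y_j)$ given the past. Thus $(Y_j)$ is a translation invariant Markov chain, and the sequence $(Y_j-u)$ is independent of $u$.

By Lemma~\ref{geom}(b), $s_{j+1}\le\theta s_j$ with conditional probability at least $c$. Hence, from any starting configuration and for $q,\sigma>0$,
\begin{equation}\label{decay}
\E^0s_j^q\le s_0^q\,\kappa_q^{\,j}\ \text{ with }\kappa_q<1,\qquad \E^0\#\{j:\ \sigma\le s_j<2\sigma\}\le C .
\end{equation}
By~\eqref{window}, each trial changes the core with conditional probability at least $c$, and $|W_n|\ge s(X_{n-1})^d$. Therefore, for any $\varphi\ge0$ and any fixed $X_0$,
\begin{equation}\label{occ}
\E^0\sum_n\varphi(X_{n-1},z_n)\le C\,\E^0\sum_js_j^{-d}\int_{B_{C_0s_j}(\mu(Y_j))}\varphi(Y_j,z)\,dz .
\end{equation}
Part (a) follows from~\eqref{window}, \eqref{decay} and~\eqref{occ}, with $R=C_0r+2\sum_js_j$ and $\xi=\lim\mu(Y_j)$.

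For (b), put $\sigma=2^{-\ell}$ and $V(X)=\sum_{i<i'}|x_i-x_{i'}|^{-1/2}$. We first show that, with $s=s(X)$,
\begin{equation}\label{margin}
\big|\{z\in B_{C_0s}(\mu(X)):\ \gamma(X\cup\{z\})\le2A\sigma\}\big|\le Cs^d\sigma^{1/2}V(X).
\end{equation}
Let $g$ be the barycentre of $X\cup\{z\}$. For $z$ in the set on the left, two of the squared distances to $g$ differ by at most $C\sigma s$. There are two kinds of pairs.
\begin{itemize}
\item For $x\in X$, the function $z\mapsto|z-g|^2-|x-g|^2$ is a polynomial with quadratic part $\frac{M-1}{M+1}|z|^2$. On each line it is at most $C\sigma s$ in modulus on a set of length at most $C\sqrt{\sigma s}$. Such a pair contributes volume at most $Cs^d(\sigma/s)^{1/2}$.
\item For $x,x'\in X$, the function $z\mapsto|x-g|^2-|x'-g|^2$ is affine, with gradient of length $2|x-x'|/(M+1)$. Such a pair contributes at most $Cs^d\min(1,\sigma/|x-x'|)$.
\end{itemize}
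Since $V(X)\ge cs^{-1/2}$ and $\min(1,v)\le v^{1/2}$, this proves~\eqref{margin}.

Now apply~\eqref{occ} to the sum in (b). Write $Y_j=u+(Y_j-u)$, translate $z$ by $u$ as well, and integrate over $u$ first. On $\Omega_\Lambda$ the density of $u$ is at most $\Lambda$, so each term $f(x)$ integrates to at most $\Lambda\int f$. By~\eqref{margin}, it remains to prove that
\begin{equation}\label{green}
\sigma^{1/2}\,\E^0\sum_jV(Y_j)\,\1\{s_j\ge\sigma/13\}\le C .
\end{equation}
Let $G(s)=(1+\log(13s/\sigma))\,\1\{s\ge\sigma/13\}$. By~\eqref{decay}, a chain started with spread at most $s$ has on average at most $CG(s)$ indices $j$ with $s_j\ge\sigma/13$. Next,
$$
V(Y_j)\le V(Y_0)+\sum_{i<j}\Delta_i,\qquad \Delta_i=\sum_{x\in Y_i}|w_i-x|^{-1/2}.
$$
Since $|x|^{-1/2}$ is locally integrable, $\E^0V(Y_0)\le Cr^{-1/2}$ and $\E^0[\Delta_i\mid Y_0,\dots,Y_i]\le C s_i^{-1/2}$. By the Markov property at time $i+1$, the left side of~\eqref{green} is at most
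$$
C(\sigma/r)^{1/2}G(r)+C\,\E^0\sum_i(\sigma/s_i)^{1/2}G(s_i).
$$
The first term is bounded. In the second, group the indices according to the integer $m\ge0$ for which $2^m\le13s_i/\sigma<2^{m+1}$. By~\eqref{decay} we obtain at most $C\sum_m2^{-m/2}(1+m)<\infty$. This proves (b).

For (c), let $Q$ have level $\ell$ and side $\sigma$. Suppose that it is touched in trial $n$. If $k_n<\ell$, then a subcube of $Q$ (possibly $Q$ itself) is split, so the loop did not stop at level $\ell$. Then $\ell$ is active and a point of $Z_n$ lies in $Q$. By (b) with $f=\1_Q$, this case contributes at most $C\Lambda|Q|$.

If $k_n\ge\ell$, then $W_n$ meets $Q$ and $s(X_{n-1})\le\sigma$. Let $j_*$ be the first index with $s_{j_*}\le\sigma$, and put $D=2\sum_{j\ge j_*}s_j$. Then $\dist(\xi,Q)\le C_0\sigma+D$. The pair $(\xi-u,D)$ is independent of $u$, and $\E^0D^d\le C\sigma^d$ by~\eqref{decay} and Minkowski's inequality. Integrating over $u$ first, we find that this case contributes at most $C\Lambda\,\E^0(\sigma+D)^d\le C\Lambda|Q|$.
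\end{proof}

\noindent\emph{The flat process avoids thin regions.}
Let $k_0=k_0(r)$ be given by $2^{-k_0-1}<13r\le2^{-k_0}$. All windows and all active levels have level at least $k_0$, and $k_0\to\infty$ as $r\to0$. For $\alpha>0$, let $\Gamma_\alpha$ be the event that $\rho$ has mean at least $\alpha$ on every cube of every window and on every split cube. We claim that
\begin{equation}\label{thin}
\limsup_{r\to0}\P^0(\Gamma_\alpha^c)\le\nu\{\rho\le2\alpha\}.
\end{equation}
The right side tends to $0$ as $\alpha\to0$.

Call a cube of level $k_0$ \emph{poor} if the mean of $\rho$ on it is less than $2\alpha$. Fix $L>0$. If $u$ is a Lebesgue point with $\rho(u)>2\alpha$, then for small $r$ no poor cube comes within distance $Lr$ of $u$. Also $\P^0(R>Lr)\le C/L$. As $L$ is arbitrary, the probability that some window meets a poor cube has upper limit at most $\nu\{\rho\le2\alpha\}$.

Now consider the maximal dyadic cubes $Q$ which lie inside a cube of level $k_0$ that is not poor, and on which $\rho$ has mean less than $\alpha$. They are disjoint, and each satisfies $\int_Q(\rho-\rho_{k_0})^2\ge\alpha^2|Q|$. If $\Gamma_\alpha$ fails and no window meets a poor cube, then one of them is touched. By Lemma~\ref{flat}(c), this has probability at most
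$$
\nu\{\psi>\Lambda\}+C\Lambda\alpha^{-2}\Vert\rho-\rho_{k_0}\Vert_2^2 .
$$
Letting $r\to0$ and then $\Lambda\to\infty$ proves~\eqref{thin}.

\medskip\noindent\emph{The two laws are close.}
Let $a_\ell(x)$ be the mean of $(\rho_{\ell+1}-\rho_\ell)^2$ over the cube of level $\ell$ containing $x$, and let
$$
b_\ell(x)=\sum_{e\in\{-2,\dots,2\}^d}\big(\rho_\ell(x+2^{-\ell}e)-\rho_\ell(x)\big)^2 .
$$
Then
\begin{equation}\label{square}
\sum_{\ell\in\mathbb Z}\int(a_\ell+b_\ell)\le C\Vert\rho\Vert_2^2<\infty .
\end{equation}
Indeed, the functions $g_j=\rho_j-\rho_{j-1}$ are orthogonal, $\rho_\ell=\sum_{j\le\ell}g_j$ in $L^2$, and $\int a_\ell=\Vert g_{\ell+1}\Vert_2^2$. For $j\le\ell$, the function $g_j$ is constant on cubes of level $j$. A shift by $2^{-\ell}e$ moves at most a fraction $2d\,2^{j-\ell}$ of such a cube out of it. Hence
$$
\Vert\rho_\ell(\cdot+2^{-\ell}e)-\rho_\ell\Vert_2\le C\sum_{j\le\ell}2^{(j-\ell)/2}\Vert g_j\Vert_2 ,
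$$
and Young's convolution inequality gives~\eqref{square}.

We have $h_i=\frac12\sum_a(\sqrt{p_i(a)}-\sqrt{q_i(a)})^2\le\sum_ap_i(a)\,(q_i(a)/p_i(a)-1)^2$. Suppose that $\Gamma_\alpha$ holds. For a question about a point $x$ which splits a cube of level $\ell$, this bound is at most $\alpha^{-2}a_\ell(x)$. For the first question of trial $n$, it is at most $\alpha^{-2}$ times the variance of $\rho_{k_n}$ over $W_n$, and hence at most $\alpha^{-2}b_{k_n}(z_n)$.

In a given trial, questions are asked only at active levels, and each point is subject to at most one splitting question per level. So Lemma~\ref{flat}(b) and~\eqref{square} give
$$
\E^0\big[H\,\1_{\Gamma_\alpha\cap\Omega_\Lambda}\big]\le C\Lambda\alpha^{-2}\sum_{\ell\ge k_0}\int(a_\ell+b_\ell)\longrightarrow0\qquad(r\to0).
$$
Together with~\eqref{thin}, this shows that $H\to0$ in $\P^0$-probability.

Under $\P^\zeta$ take $X_0$ with law $\pi_r$. Averaging Lemma~\ref{hell} over $X_0$ and using Lemma~\ref{landing}(a), we conclude that
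\begin{equation}\label{TV}
\Vert\P^\zeta-\P^0\Vert\to0\qquad(r\to0),
\end{equation}
where both are viewed as joint laws of $X_0$ and the sequence of answers.

We apply~\eqref{TV} to two functions of these data. The first is the point $\xi$ to which the windows shrink. Under $\P^0$ it equals $u$ plus an independent variable which tends to $0$ in probability. By continuity of translations in $L^1$, its law tends to $\nu$ in total variation. So under $\P^\zeta$ the point $\xi$ exists with probability tending to $1$, and its law tends to $\nu$ as well.

The second function is
$$
\Phi=\sum_n\phi_n,\qquad \phi_n=\frac{J(2^{-k_n})}{\zeta(W_n)}+\zeta(W_n).
$$
We have $\zeta(W_n)\le\Vert\rho\Vert_2|W_n|^{1/2}$. On $\Gamma_\alpha$, Lemma~\ref{landing}(a) bounds the first term of $\phi_n$ by $C\alpha^{-1}2^{-k_nd(M-2)}$. Since $M\ge3$, for small $r$ we get
$$
\Phi\le C(1+\alpha^{-1})\sum_n2^{-k_nd/2}\qquad\text{on }\Gamma_\alpha .
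$$
By Lemma~\ref{flat}(a) and~\eqref{thin}, $\Phi\to0$ in $\P^0$-probability. By~\eqref{TV}, the same holds in $\P^\zeta$-probability.

\medskip\noindent\emph{Return to the original process.}
Let $X_0=\XX'(0)$, and construct the trials from the batches. Trial $n$ uses the successive batches after those used by trial $n-1$, up to and including the first one which has a point in $W_n$. Let $z_n$ be the first such point. Note that $\zeta(W_n)>0$ a.s., because $W_n$ contains a neighbourhood of a point of $\supp\zeta$. The trials so constructed have law $\P^\zeta$.

Say that trial $n$ \emph{fails} if a batch which it uses has two points in $W_n$, or has $M$ points of spread at most $2^{-k_n}$. Given the earlier trials, the expected number of batches used is at most $1/\zeta(W_n)$. So the conditional probability of failure is at most $C\phi_n$. As $\phi_n$ is known before trial $n$, for every $\eps>0$ we have
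$$
\P(\text{some trial fails})\le\P^\zeta(\Phi>\eps)+C\eps .
$$
Hence this probability tends to $0$ as $r\to0$.

Suppose that no trial fails, and that the core equals $X_{n-1}$ when trial $n$ begins. By~\eqref{window}, none of the steps of this trial is a challenge. By Lemma~\ref{geom}(a), only points of $W_n$ can enter the core at these steps. So the core remains $X_{n-1}$ until $z_n$ arrives, and then becomes $X_n$. By induction there is no challenge at all, and the core converges to $\xi$ whenever the latter exists.
\end{proof}

\section{Case $N-K=2$}\label{two}

When the core has only two points, challenges are as frequent as ordinary moves, and the conclusion of Theorem~\ref{t2} is reversed.

\begin{thm}\label{t3}
Suppose that $N-K=2$, $K\ge2$, and $\zeta$ has a bounded density $\rho$. Then a.s.\ there are infinitely many challenges $\tau_1<\tau_2<\cdots$, and
$$
\frac1n\sum_{j=1}^n\delta_{\mu'(\tau_j+1)}\longrightarrow\frac{\rho(x)^2\,dx}{\int\rho^2}\qquad\text{weakly}.
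$$
In particular, a.s.\ the set of accumulation points of the core is the whole of $\supp\zeta$.
\end{thm}
\begin{proof}
By~\eqref{change} and Lemma~\ref{landing}(a), the core changes at step $t$ with conditional probability at most $Cs(t)^d$. It changes infinitely often, so $\sum_ts(t)^d=\infty$ a.s. By Lemma~\ref{shrink} we have $J(r)\ge cr^d$ for $r\le1$. Hence~\eqref{BC} gives infinitely many challenges.

Let $f$ be bounded and continuous. Since $s(t)\to0$, Lemma~\ref{landing} implies that
$$
\E\big[f(\mu'(\tau_j+1))\mid\F_{\tau_{j-1}+1}\big]\to\int f\,d\nu\qquad\text{a.s.}
$$
The strong law for bounded martingale differences, applied to a countable convergence determining family of functions $f$, gives the weak convergence. The last assertion follows because $\supp\nu=\supp\zeta$ and the core always lies in $\supp\zeta$.
\end{proof}

\subsection*{Beyond Assumption~\protect\ref{LM}.}

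If $\zeta$ is nowhere thin on its support, then much stronger concentration can be allowed.

\begin{thm}\label{t4}
Suppose that for some $\beta>0$ we have $\zeta(B_r(x))\ge cr^\beta$ for all $x\in\supp\zeta$ and $r\le1$, and that
\begin{equation}\label{wolff}
\int_0^1J(r)\,r^{-\beta-1}\,dr<\infty .
\end{equation}
Then a.s.\ there are finitely many challenges and $\XX'(t)\to\xi$ for some $\xi\in\R^d$.
\end{thm}
\begin{proof}
Use the stages from the proof of Theorem~\ref{t1}. By Lemma~\ref{geom}(b), for $k\ge0$ stage $k$ has on average at most $Cr_k^{-\beta}$ steps. It therefore has on average at most $CJ(r_k)r_k^{-\beta}$ challenges. As $J$ is monotone, \eqref{wolff} makes these bounds summable. It also gives $J(0)=0$, so $\zeta$ has no atoms and $s(t)>0$ for all $t$. Thus there are finitely many challenges, and Theorem~\ref{t1} applies.
\end{proof}

\begin{corollary}\label{cor}
Let $M\ge3$. The core converges a.s.\ in each of the following cases:
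\begin{itemize}
\item[(a)] for some $\beta>0$ we have $cr^\beta\le\zeta(B_r(x))\le Cr^\beta$ for all $x\in\supp\zeta$ and $r\le1$;
\item[(b)] $\zeta$ is supported on a convex body, and has a density $\rho\in L^{M/(M-1)}$ which is bounded away from $0$ on that body.
\end{itemize}
\end{corollary}
\begin{proof}
We have $J(r)\le\int\zeta(B_{2r}(x))^{M-1}\,\zeta(dx)$, which settles (a).

In case (b) take $\beta=d$; we argue as in~\cite{Hed}. Let $\rho^*$ be the Hardy--Littlewood maximal function of $\rho$. By H\"older's inequality, $\zeta(B_{2r}(x))\le C\min(r^d\rho^*(x),r^{d/M})$. Splitting the integral where the two terms are equal gives
$$
\int_0^\infty\min\big(r^d\rho^*(x),r^{d/M}\big)^{M-1}r^{-d-1}\,dr=C\rho^*(x)^{1/(M-1)} .
$$
So the integral in~\eqref{wolff} is at most $C\int(\rho^*)^{M/(M-1)}$, which is finite by the maximal theorem.
\end{proof}

The exponent in Corollary~\ref{cor}(b) cannot be lowered. The same construction shows that the alternative $\XX'(t)\to\infty$, which is allowed in Theorem~1 of~\cite{KV}, does occur.

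\begin{thm}\label{t5}
Let $K\ge M\ge2$ and $1\le p<M/(M-1)$.
\begin{itemize}
\item[(a)] There is a density in $L^p$, supported on a cube and bounded away from $0$ on it, for which the core a.s.\ does not converge.
\item[(b)] There is a density in $L^p$ for which $\XX'(t)\to\infty$ a.s.
\end{itemize}
\end{thm}
\begin{proof}
Choose $a$ with $d(1-1/p)<a<d/M$, and let $e_1$ be the first unit vector. For $k\ge1$, a \emph{$k$-th spike} is the uniform measure of total mass $2^{-ak}$ on a ball of radius $2^{-k}$.
\begin{itemize}
\item For (a), take Lebesgue measure on $[-3,3]^d$ and add two $k$-th spikes, centred at $\pm(1+1/k)e_1$, for each $k$.
\item For (b), take one $k$-th spike, centred at $3ke_1$, for each $k$.
\end{itemize}
Normalize the resulting measures. In both cases the density is in $L^p$, because $a>d(1-1/p)$. Putting all $M$ samples in one spike shows that $J(r)\ge cr^{aM}$ for $r\le1$, and we have $aM<d$. Also, for each $x$ there is $C_x$ such that $\zeta(B_r(x))\le C_xr^d$ for $r\le1$. This is clear except at $x=\pm e_1$ in case (a). There, for small $r$, the ball $B_r(x)$ meets only spikes with $k\ge1/(2r)$, whose total mass is exponentially small in $1/r$.

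We first show that
\begin{equation}\label{infinite}
\sum_tJ(s(t))=\infty\qquad\text{a.s.}
\end{equation}
On the event that the sum is finite, \eqref{BC} and Theorem~\ref{t1} apply. Take $1-\eps=aM/d$. For large $t$,
$$
\zeta\big(B_{3s(t)}(\mu'(t))\big)\le\zeta\big(B_{4s(t)^{1-\eps}}(\xi)\big)\le C\,C_\xi\,J(s(t)).
$$
By~\eqref{change}, the core then changes only finitely often, which has probability $0$. This proves~\eqref{infinite}.

For a Borel set $U$, let $J_U(r)$ be the probability that $M$ samples have spread at most $r$ and barycentre in $U$. We claim that if $s=s(t)$ is small and $\dist(\mu'(t),U)\ge4s$, then
\begin{equation}\label{move}
\P\big(\dist(\mu'(t+1),U)\le2s\mid\F_t\big)\ge J_U(s)/2 .
\end{equation}
Indeed, with probability $J_U(s)$ the first $M$ points of the batch form such a group, which then avoids $B_{3s}(\mu'(t))$. Independently, with probability at least $1/2$, the other points also avoid this ball and include no $M$ points of spread at most $s$. In that case the new core a.s.\ shares a point with the group, and~\eqref{move} follows from Lemma~\ref{geom}(a).

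In case (a), let $U_\pm=\{x:\ \pm x\cdot e_1>1/2\}$. The density is bounded on $\{|x\cdot e_1|<1\}$, so $J-J_{U_+}-J_{U_-}\le Cr^{d(M-1)}=o(J)$ as $r\to0$. By symmetry, $J_{U_\pm}\ge J/3$ for small $r$. By~\eqref{infinite}, \eqref{move} and the conditional Borel--Cantelli lemma, a.s.\ $\mu'(t)\cdot e_1\ge1/4$ infinitely often and $\mu'(t)\cdot e_1\le-1/4$ infinitely often.

In case (b), let $U_n$ be the union of the first $n$ balls, so that $J_{U_n}(r)\le C_nr^{d(M-1)}$ for small $r$. The balls are at mutual distance at least $2$. Once $s(t)<1/2$, the core therefore lies in a single ball, and it can change balls only by being replaced entirely.

By Lemma~\ref{shrink}, a.s.\ $s(t)^{aM}\le t^{-1}\log^2t$ for all large $t$. Since $d(M-1)>aM$, it follows that $\sum_tJ_{U_n}(s(t))<\infty$. So the core enters $U_n$ only finitely often. While it is in $U_n$ and $s(t)$ is small, it leaves with conditional probability at least $J(s(t))/4$, by~\eqref{move} applied to the union of the other balls. By~\eqref{infinite} it cannot stay in $U_n$ forever. Hence, for each $n$, the core is eventually outside $U_n$.
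\end{proof}

\begin{rema}\rm
Theorems~\ref{t2} and~\ref{t3} settle the range $2K\ge N$ for bounded densities. Two questions about unbounded densities remain open. For $M\ge3$ and densities with no lower bound, the critical integrability exponent lies between $M/(M-1)$ and $M$, and we do not know its value. For $M=2$, we do not know whether Theorem~\ref{t3} holds for all densities in $L^2$.
\end{rema}

\end{document}
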